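\documentclass[11pt,letterpaper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\gH}{\mathsf{H}}
\newcommand{\gS}{\mathsf{S}}
\newcommand{\gX}{\mathsf{X}}
\newcommand{\gZ}{\mathsf{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\iv}[1]{[\![#1]\!]}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\tr}{tr}

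\begin{document}

\title[]{Exact simulation of Clifford+$T$ circuits\\ in time $2^{0.358t}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An amplitude of a quantum circuit made of Clifford gates and $t$ copies of the $T$ gate can be computed exactly in time $2^{ct}$, up to a polynomial factor. The best known constant $c$ has fallen from $0.468$ (Bravyi, Smith, and Smolin [\emph{Phys.~Rev.~X}~6 (2016)]) to $0.3963$ (Qassim, Pashayan, and Gosset [\emph{Quantum}~5 (2021)]) and recently to just below $0.39$ (Tang, Zhu, Bai, and Wang [preprint, 2026]). Each improvement came from a shorter decomposition of a magic state into stabilizer states.

Our main result is a deterministic algorithm with $c=0.358$. More precisely, we attain every constant above $\log_2\frac65+\frac16\log_2\bigl(5(2^{\omega/6}-1)\bigr)$, where $\omega\leq 9/4$ is the exponent of matrix multiplication. The same bound holds for rotations by any bounded number of distinct angles. The algorithm covers the linear span of the tensor powers of a qubit by stabilizer subspaces of large dimension, and it treats each subspace by matrix multiplication. Without fast matrix multiplication we obtain $c=0.384$. For $t$ rotations by unrelated angles we lower the constant from $1/2$ to any number above $\omega/6\leq 3/8$.

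As a second result, we compute the weight distribution of any binary linear code of length $n$, or of any of its cosets, in time $O(2^{0.34n})$. Listing the smaller of the code and its dual takes time $2^{n/2}$ in the worst case.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:introduction}

\subsection{The exponent of exact simulation}

Quantum circuits of Clifford gates can be simulated in polynomial time (e.g.~\cite{AG04}). They become universal when one adds a \emph{phase gate} $\mathrm{diag}(1,z)$ with a suitable \emph{phase} $z$; the usual choice is the $T$ gate, with $z=e^{\pi\ii/4}$. We study the following problem. Given a circuit $\cU$ on $n$ qubits with any number of Clifford gates and $t$ phase gates, and given $y\in\{0,1\}^n$, compute the amplitude
\begin{equation}
\label{eq:amplitude}
\bra{y}\,\cU\,\ket{0^n}
\end{equation}
exactly. We write $O^*(\cdot)$ to suppress factors polynomial in the input size, and we ask for the least \emph{exponent} $c$ for which time $O^*(2^{ct})$ suffices. This exponent measures the classical cost of one non-Clifford gate. It is positive under the Exponential Time Hypothesis~\cite{HNS19,MT19}. Upper bounds have come from two lines of work.

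\medskip
\noindent
{\em Stabilizer decompositions.}
When all phases equal $z$, the amplitude \eqref{eq:amplitude} is the pairing of a stabilizer state with the tensor power $(\ket0+z\ket1)^{\ot t}$. One may therefore expand this power as a linear combination of stabilizer states and evaluate the terms one by one. The least possible number of terms is the \emph{stabilizer rank}. For the $T$ gate this approach gave the exponent $0.468$ of Bravyi, Smith, and Smolin~\cite{BSS16} and the exponent $\frac14\log_23<0.3963$ of Qassim, Pashayan, and Gosset~\cite{QPG21}. Recently Tang, Zhu, Bai, and Wang~\cite{TZBW26} proved the exponent $0.39-\delta$, with an unspecified $\delta>0$, for every common phase $z$. To our knowledge this is the best previously proved bound for Clifford+$T$ circuits.

\medskip
\noindent
{\em Contraction of dense vectors.}
Stabilizer decompositions give no saving when the $t$ phases are unrelated, since a generic product state on $t$ qubits has stabilizer rank $2^t$~\cite{LS22}. A second line of work stores exponentially long vectors and contracts them along a decomposition of an associated graph~\cite{CL26,KK26}. In this way Kuyanov and Kissinger~\cite{KK26} obtain the exponent $1/2$ for arbitrary phases. Their bound gains nothing when the phases coincide.

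\subsection{Our results---faster exact simulation}

We show that a dense method can profit from coinciding phases, and that it then overtakes the known stabilizer decompositions. Let $\omega$ be the exponent of square matrix multiplication in characteristic zero, and put
\begin{equation}
\label{eq:kappa}
\kappa(\omega)=\log_2\frac65+\frac16\log_2\bigl(5\,(2^{\omega/6}-1)\bigr)\,.
\end{equation}
This is an increasing function of $\omega$. The recent bound $\omega\leq 9/4$~\cite{OpenAI26} (see also~\cite{Li26}) gives $\kappa(\omega)\leq\kappa(9/4)=0.35798\ldots$

\begin{Thm}[Main; Exact simulation with a bounded number of phases]
\label{thm:main}
Fix $k\geq 1$ and $\epsilon>0$. For a circuit of Clifford gates and $t$ phase gates with at most $k$ distinct phases, the amplitude \eqref{eq:amplitude} can be computed exactly, as a polynomial in the phases, in deterministic time $O^*(2^{(\kappa(\omega)+\epsilon)t})$. In particular, an amplitude of a Clifford+$T$ circuit with $t$ copies of the $T$ gate can be computed exactly in time $O^*(2^{0.358t})$.
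\end{Thm}

The earlier bound $\omega<2.372$~\cite{ADVXXZ25} already gives $\kappa(\omega)<0.373$, and $\omega=2$ would give $\kappa(\omega)<0.327$. In fact, one can improve on the exponent $0.39$ with no fast matrix multiplication at all.

\begin{Thm}[Exact simulation without fast matrix multiplication]
\label{thm:elementary}
For every fixed $k$, the task in Theorem~\ref{thm:main} can be solved in deterministic time $O^*(2^{0.384t})$ by an algorithm that does not use fast matrix multiplication.
\end{Thm}

One step in the proof of Theorem~\ref{thm:main} does not use the coincidence of phases. On its own it improves the exponent $1/2$ for general rotations.

\begin{Thm}[Exact simulation with unrelated phases]
\label{thm:unrelated}
Fix $\epsilon>0$. For a circuit of Clifford gates and $t$ phase gates with arbitrary phases $z_1,\ldots,z_t\in\Q(\ii)$, the amplitude \eqref{eq:amplitude} can be computed exactly in deterministic time $O^*(2^{(\omega/6+\epsilon)t})$.
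\end{Thm}

These are bounds on time. Our algorithms use exponential space, whereas the algorithm of~\cite{TZBW26} uses polynomial space, and we obtain no new bound on stabilizer rank.

\subsection{Overview of techniques}

Our task is to pair a stabilizer vector on $t$ sites with a tensor power $v^{\ot t}$, where $v\in\C^2$. We do this in three steps.

\medskip
\noindent
{\em 1. Three arbitrary vectors cost $\omega/6$ bits per site.}
Divide the sites into three equal parts. By a theorem of Bravyi, Fattal, and Gottesman~\cite{BFG06}, Clifford circuits within the parts turn a stabilizer vector into a product of single-site vectors, Bell pairs, and GHZ triples. After this change of basis, the pairing with any vector $\phi_1\ot\phi_2\ot\phi_3$ is a sum of traces of products of three matrices. In the worst case there is one trace and the matrices have order $2^{t/6}$. Thus each site contributes $\omega/6$ to the binary logarithm of the running time. It will be essential that the vectors $\phi_1,\phi_2,\phi_3$ need no structure.

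\medskip
\noindent
{\em 2. The span of the tensor powers has a sparse spanning set.}
The vectors $v^{\ot t}$ span a space of dimension only $t+1$. At polynomial cost we may therefore replace them by any other spanning set of that space. There are six stabilizer rays in $\C^2$, and Hermite interpolation at these rays needs derivatives of order at most $t/6$. In a suitable Clifford basis, each such derivative is the indicator vector of the strings of a fixed Hamming weight $j\leq t/6$. Listing these strings would take time about $2^{0.65t}$, so sparsity alone does not help.

\medskip
\noindent
{\em 3. Sparsity removes sites at a cost of $\log_2(6/5)$ bits each.}
A random site of a string of weight $t/6$ is zero with probability $5/6$. For $d$ small compared with $t$, roughly $(6/5)^d$ subcubes of codimension $d$ therefore cover all these strings. Removing one site costs $\log_2(6/5)=0.263\ldots$ bits and saves $\omega/6\geq 1/3$ bits in the first step. We remove sites until the marginal cost reaches the marginal saving, which leads to \eqref{eq:kappa}.

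The subcubes overlap, so for an exact answer we must assign each string to only one of them. The resulting pieces are no longer symmetric, and bounds on the stabilizer rank of tensor powers do not apply to them. The first step, however, accepts arbitrary vectors.

\subsection{Further results}

Qassim, Pashayan, and Gosset~\cite{QPG21} asked whether their decompositions can speed up classical problems outside quantum computing. Our methods do so for a basic problem of coding theory. The \emph{weight distribution} of $C\subseteq\F_2^n$ lists, for each $j$, the number of words of Hamming weight $j$ in $C$. For linear codes it is $\#\mathrm P$-hard to compute~\cite{Vyalyi03}. The standard algorithm lists the smaller of $C$ and $C^\perp$ and applies the MacWilliams identities~\cite{MacWilliams63}, which takes time $O^*(2^{n/2})$. The indicator vector of a linear code is a stabilizer vector, so the algorithm of~\cite{TZBW26} implies time $O(2^{0.39n})$. Using the additional structure of codes, we obtain an exponent below that of Theorem~\ref{thm:main}.

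\begin{Thm}[Weight distributions of binary linear codes]
\label{thm:codes}
The weight distribution of a binary linear code of length $n$, or of any given coset of it, can be computed in deterministic time $O(2^{0.34n})$.
\end{Thm}

By standard reductions, the exponent $0.358$ also applies to sampling the output of a Clifford+$T$ circuit and to estimating its marginal probabilities with small relative error (Corollary~\ref{cor:sampling}).

\subsection{Related work}

The tensor powers of a vector in a fixed space span a space of polynomial dimension. Qassim, Pashayan, and Gosset~\cite{QPG21} and Lovitz and Steffan~\cite{LS22} used this fact to transfer bounds on stabilizer rank between qubit states. Kaski and Micha\l{}ek~\cite{KM24} used it to pass between Kronecker powers of three-way tensors and a basis of orbit indicators without changing exponents; the Dicke vectors below are the corresponding basis for a qubit.

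The closest work is that of Tang, Zhu, Bai, and Wang~\cite{TZBW26}. Hermite interpolation at the six stabilizer rays, our Lemma~\ref{lem:hermite}, appears in their Section~3.2 with equal orders at all rays. They also reduce the cost of a derivative by freezing some of its sites. Their recursion requires the remaining sites to carry a few tensor powers, which they arrange by signed identities and by further interpolation points. We drop this requirement and can therefore use coverings of nearly optimal size. For the face-centre magic state, the stabilizer-rank exponent is known to be at most $3/8$~\cite{Bevins26} and even below $0.371$~\cite{TZBW26}. Theorem~\ref{thm:main-text} gives a smaller time exponent for this state as well. An exponential lower bound on the stabilizer rank of powers of the $T$ state was proved by Liu and Zhou~\cite{LZ26}.

The other ingredients are classical. Splitting the variables into three parts and multiplying matrices follows Williams's algorithm for constraint satisfaction~\cite{Williams05}. Guessing zero coordinates of a sparse string is Prange's information-set method~\cite{Prange62}. In the proof of Theorem~\ref{thm:codes} we also use the meet-in-the-middle method of Horowitz and Sahni~\cite{HS74}. Approximate sampling is a different task, for which smaller exponents are known~\cite{BG16,BBCCGH19}.

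\subsection{Organization of this paper}

Section~\ref{sect:preliminaries} fixes notation and reduces amplitudes to pairings with stabilizer vectors. Section~\ref{sect:contraction} develops the two contraction algorithms and proves Theorem~\ref{thm:unrelated}. Section~\ref{sect:covering} covers the span of the tensor powers and proves Theorems~\ref{thm:main} and~\ref{thm:elementary}. Section~\ref{sect:codes} proves Theorem~\ref{thm:codes}.

\section{Preliminaries}
\label{sect:preliminaries}

We write $[t]=\{1,\ldots,t\}$, $|x|$ for the Hamming weight of a string $x$, and $\iv{P}\in\{0,1\}$ for the truth value of a statement $P$. Let $h$ be the binary entropy function. We use the estimates $2^{h(j/m)m}/(m+1)\leq\binom mj\leq 2^{h(j/m)m}$.

A \emph{vector on} a finite set $N$ of \emph{sites} is a function $\{0,1\}^N\to\C$. We pair two such vectors bilinearly, by $(u,v)=\sum_xu(x)v(x)$. Thus $(Uu,v)=(u,U^\top v)$ for every matrix $U$. To \emph{fix} sites of a vector is to substitute given bits at those sites.

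We work on a random access machine with logarithmic cost. When a subroutine takes an exponentially long vector as input, the factor hidden in $O^*(\cdot)$ is polynomial in the bit length of one entry and in the size of the remaining input. The exponent $\omega$ is the same over $\Q$ and $\C$~\cite{Schonhage81}. Hence for every fixed $\tau>\omega$, recursive use of one rational bilinear algorithm multiplies matrices of order $2^a$ over $\Z[\ii]$ with $O(2^{\tau a})$ operations. After denominators are cleared, intermediate numbers have bit length linear in $a$ and in the bit length of the entries.

To keep all numbers in $\Q(\ii)$, we leave the Hadamard gate unnormalized. A \emph{Clifford circuit} is a sequence of gates
\[
\gH=\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
\gS=\begin{pmatrix}1&0\\0&\ii\end{pmatrix},\qquad
\mathsf{CNOT}
\]
on specified sites. These matrices are symmetric, so transposing a circuit reverses it. Up to a scalar, the inverse of a Clifford circuit is a Clifford circuit, and so are $\gZ=\gS^2$ and $\gX=\frac12\gH\gZ\gH$. A \emph{stabilizer vector} is a vector $\lambda U\ket{0\cdots0}$ with $\lambda\in\Q(\ii)$ and $U$ a Clifford circuit. It is given to an algorithm as the pair $(\lambda,U)$, and $\lambda=0$ is allowed.

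The Pauli operator $\gX^a\gZ^b$ on $N$ has \emph{label} $(a,b)\in\F_2^N\oplus\F_2^N$. Labels carry the symplectic form $[(a,b),(a',b')]=a\cdot b'+a'\cdot b$. For a nonzero stabilizer vector $s$, let $L(s)$ be the set of labels of the Pauli operators that have $s$ as an eigenvector. We use the following standard facts~\cite{DDM03,AG04}; see~\cite[Section~4.1]{BBCCGH19} for the tracking of scalars. All computations in them take polynomial time.

\begin{enumerate}
\item[(S1)] Fixing sites of a stabilizer vector gives a stabilizer vector, which can be computed. In particular, any entry can be computed.
\item[(S2)] The set $L(s)$ is a \emph{Lagrangian} subspace, that is, $L(s)=L(s)^\perp$, and a basis of it can be computed. The orthogonal projector onto $s$ is a linear combination of Pauli operators with labels in $L(s)$.
\item[(S3)] Conjugation by a Clifford circuit $U$ induces a symplectic map on labels, which takes $L(s)$ to $L(Us)$. Given any symplectic map, one can compute a Clifford circuit that induces it.
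\item[(S4)] We have $L(s)=L(s')$ if and only if $s'=\mu Ps$ for a scalar $\mu\in\Q(\ii)$ and a Pauli operator $P$. In this case $\mu$ and $P$ can be computed.
\end{enumerate}

We also use the standard reduction from circuits to pairings (cf.~\cite{BG16}).

\begin{Lem}[Amplitudes are pairings]
\label{lem:gadget}
Let $\cU$ be a quantum circuit of Clifford gates, $\nu$ of which are normalized Hadamard gates, and of phase gates with phases $z_1,\ldots,z_t$. Given $y$, one can compute in polynomial time a stabilizer vector $s$ on $[t]$, independent of the phases, such that
\[
\bra{y}\,\cU\,\ket{0^n}=2^{-\nu/2}\Bigl(s,\ \bigotimes_{\ell=1}^t\bigl(\ket0+z_\ell\ket1\bigr)\Bigr)\,.
\]
\end{Lem}
\begin{proof}
Replace the $\ell$th phase gate by a $\mathsf{CNOT}$ from its qubit to a new site $\ell$ initialized to zero, and replace each Hadamard gate by $\gH$. Fix the original qubits of the output to $y$, and call the result $s$. It is a stabilizer vector by (S1). The number $2^{-\nu/2}s(x)$ is the amplitude obtained when the $\ell$th phase gate is replaced by $\ket{x_\ell}\bra{x_\ell}$ for every $\ell$. Since $\mathrm{diag}(1,z)=\ket0\bra0+z\ket1\bra1$, the claim follows by linearity.
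\end{proof}

\section{Contracting a stabilizer vector with arbitrary vectors}
\label{sect:contraction}

This section gives two ways to pair a stabilizer vector with a tensor product of unstructured vectors. We recall the tripartite normal form (Section~\ref{sect:normal-form}), use it for three dense factors (Section~\ref{sect:three}), and then treat one sparse and one dense factor (Section~\ref{sect:two}).

\subsection{The tripartite normal form}
\label{sect:normal-form}

The following normal form is due to Bravyi, Fattal, and Gottesman~\cite{BFG06}. We include a proof because we need to compute it.

\begin{Lem}[Tripartite normal form]
\label{lem:normal-form}
Let $s$ be a nonzero stabilizer vector on $N_1\sqcup N_2\sqcup N_3$. In polynomial time one can find $\lambda\in\Q(\ii)$ and Clifford circuits $U_i$ on $N_i$ such that $s=\lambda(U_1\ot U_2\ot U_3)s_0$, where $s_0$ is a tensor product of factors of the following kinds:
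\begin{enumerate}
\item[(a)] $\ket0$ on one site;
\item[(b)] $\ket{00}+\ket{11}$ on two sites in different parts;
\item[(c)] $\ket{000}+\ket{111}$ on three sites, one in each part.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $L$ be a nonzero Lagrangian subspace of an orthogonal sum $V_1\oplus V_2\oplus V_3$ of symplectic spaces over $\F_2$, and write $\dim V_i=2n_i$. We claim that there are vectors $x_i,z_i\in V_i$ with $[x_i,z_i]=1$, for one, two, or three indices $i$, such that $L$ contains, respectively,
\begin{equation}
\label{eq:cases}
\text{(a) } z_i\,;\qquad
\text{(b) } x_i+x_j,\ z_i+z_j\,;\qquad
\text{(c) } x_1+x_2+x_3,\ z_1+z_2,\ z_1+z_3\,.
\end{equation}

If $L\cap V_i\neq0$ for some $i$, we are in case (a). Assume that all three intersections are zero. Then each projection $\pi_i:L\to V_i$ is onto, because a vector of $V_i$ orthogonal to $\pi_i(L)$ lies in $L^\perp=L$. For $\{i,j,k\}=\{1,2,3\}$, the space $L_{ij}=\ker\pi_k=L\cap(V_i\oplus V_j)$ thus has dimension $n_i+n_j-n_k$. The map $\pi_i$ is injective on $L_{ij}$; write $A_{ij}\subseteq V_i$ for its image.

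Suppose that the form does not vanish on some $A_{ij}$. Take $x_i+x_j$ and $z_i+z_j$ in $L_{ij}$ with $[x_i,z_i]=1$. The form vanishes on $L$, so $[x_j,z_j]=1$, and we are in case (b).

Suppose finally that the form vanishes on every $A_{ij}$, and relabel the parts so that $n_1>0$. Since the form vanishes on $L$, the spaces $A_{12}$ and $A_{13}$ are orthogonal. Their dimensions add up to $2n_1$, so within $V_1$ we have $A_{13}=A_{12}^\perp\supseteq A_{12}$. By symmetry $A_{12}=A_{13}$, and this space has dimension $n_1>0$. Choose a nonzero $z_1$ in it, together with $z_1+z_2\in L_{12}$ and $z_1+z_3\in L_{13}$. Choose $x_1\in V_1$ with $[x_1,z_1]=1$, and lift it to $x_1+x_2+x_3\in L$. Then $[x_2,z_2]=[x_3,z_3]=1$, and we are in case (c). This proves the claim.

Let $P$ be the span of the chosen pairs $x_i,z_i$. In each case the vectors in \eqref{eq:cases} span a Lagrangian subspace $L_0$ of $P$. In the decomposition $P\oplus P^\perp$, the $P$-component of any vector of $L$ is orthogonal to $L_0$ and hence lies in $L_0$. Thus $L=L_0\oplus(L\cap P^\perp)$, where $L\cap P^\perp$ is Lagrangian in $P^\perp=\bigoplus_i(V_i\cap P^\perp)$.

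Starting from $L=L(s)$, we repeat this step until nothing remains. Each step is linear algebra over $\F_2$. We obtain a symplectic basis of the label space of each part, and in these bases $L(s)$ equals $L(s_0)$ for a vector $s_0$ of the stated form. By (S3) we find Clifford circuits with $L(s)=L((U_1\ot U_2\ot U_3)s_0)$. By (S4) the two vectors differ by a scalar and a Pauli operator. The latter is a tensor product over the sites, so we absorb it into the circuits $U_i$.
\end{proof}

\subsection{Three dense factors}
\label{sect:three}

\begin{Prop}[Contraction by matrix multiplication]
\label{prop:three}
Fix $\tau>\omega$. Let $s$ be a stabilizer vector on $N_1\sqcup N_2\sqcup N_3$ with all $|N_i|\leq n$, and let $\phi_i$ be any vector on $N_i$ with entries in $\Z[\ii]$. Then $(s,\phi_1\ot\phi_2\ot\phi_3)$ can be computed in time $O^*(2^{\tau n/2})$.
\end{Prop}
\begin{proof}
We may assume $s\neq0$. By Lemma~\ref{lem:normal-form}, the pairing equals $\lambda\,(s_0,\phi_1'\ot\phi_2'\ot\phi_3')$ with $\phi_i'=U_i^\top\phi_i$. We compute each $\phi_i'$ gate by gate in time $O^*(2^n)$, and we fix to zero the sites in factors of kind (a).

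Let $s_0$ have $g$ factors of kind (c), and $a_{ij}$ factors of kind (b) between the parts $N_i$ and $N_j$. For $u\in\{0,1\}^g$, fix to $u$ the sites of $\phi_i'$ that lie in factors of kind (c). The remaining entries of $\phi_1',\phi_2',\phi_3'$ form matrices $M_{1,u},M_{2,u},M_{3,u}$ of formats $2^{a_{13}}\times2^{a_{12}}$, $2^{a_{12}}\times2^{a_{23}}$, and $2^{a_{23}}\times2^{a_{13}}$. We have
\[
(s_0,\phi_1'\ot\phi_2'\ot\phi_3')=\sum_{u\in\{0,1\}^g}\tr\bigl(M_{1,u}M_{2,u}M_{3,u}\bigr)\,.
\]

Let $e_1\leq e_2\leq e_3$ be the three numbers $a_{ij}$ in order. Any two pairs of parts have a part in common, so $g+e_2+e_3\leq n$. In particular $e_1\leq n/2$. Cut the matrices into square blocks of order $2^{e_1}$. Each trace is then a sum of $2^{e_2+e_3-2e_1}$ traces of products of three blocks. The total number of operations is of order
\[
2^{g+e_2+e_3+(\tau-2)e_1}\leq 2^{n+(\tau-2)n/2}=2^{\tau n/2}\,.\qedhere
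\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unrelated}]
Apply Lemma~\ref{lem:gadget}, clear the denominators of the phases, and divide $[t]$ into three parts of size at most $\lceil t/3\rceil$. Then apply Proposition~\ref{prop:three} with $\tau=\omega+6\epsilon$.
\end{proof}

\subsection{One sparse and one dense factor}
\label{sect:two}

\begin{Prop}[Contraction by table lookup]
\label{prop:two}
Let $s$ be a stabilizer vector on $N_1\sqcup N_2$, and let $\phi_i$ be a vector on $N_i$ with entries in $\Z[\ii]$. Suppose that $\phi_1$ is given as a list of its $M$ nonzero entries. Then $(s,\phi_1\ot\phi_2)$ can be computed in time $O^*(M+2^{|N_2|})$, without fast matrix multiplication.
\end{Prop}
\begin{proof}
For $x\in\{0,1\}^{N_1}$, let $s_x=s(x,\cdot)$. We first show that all nonzero vectors $s_x$ have the same Lagrangian subspace. Suppose that $s(x,y)\neq0$ and $s(x',y')\neq0$. The projector onto $s$ then has a nonzero entry in position $((x,y),(x',y'))$. By (S2), some Pauli operator $\gX^a\gZ^b$ with $a=(x+x',y+y')$ has $s$ as an eigenvector. Fixing $N_1$ to $x'$ in the eigenvector equation shows that $s_{x'}$ is a multiple of a Pauli operator applied to $s_x$. Hence $L(s_x)=L(s_{x'})$.

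If $s_x=0$ for every listed $x$, the answer is zero. Otherwise choose a listed $x_0$ with $s_{x_0}=\lambda U\ket{0\cdots0}\neq0$. By (S3) and (S4), for each $x$ we can compute in polynomial time a scalar $\mu_x$ and a string $y_x$ such that $U^{-1}s_x=\mu_x\ket{y_x}$. Then
\[
(s,\phi_1\ot\phi_2)=\sum_x\phi_1(x)\,\mu_x\,(U^\top\phi_2)(y_x)\,.
\]
We tabulate $U^\top\phi_2$ once, in time $O^*(2^{|N_2|})$, and evaluate the sum with $M$ lookups.
\end{proof}

\section{Covering the span of the tensor powers}
\label{sect:covering}

We now use the coincidence of the phases. We first find a sparse spanning set for the span of the tensor powers (Section~\ref{sect:hermite}) and cut its members into pieces on subcubes (Section~\ref{sect:subcubes}). We then restate and prove Theorem~\ref{thm:main} (Section~\ref{sect:main-proof}) and Theorem~\ref{thm:elementary} (Section~\ref{sect:elementary}).

\subsection{A sparse spanning set}
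\label{sect:hermite}

\begin{Def}[Dicke vectors and the amplitude polynomial]
For $0\leq j\leq m$, the \emph{Dicke vector} $D_{m,j}$ on $m$ sites is defined by $D_{m,j}(x)=\iv{|x|=j}$. These vectors form a basis of the space $\Sym_m$ of vectors invariant under permutations of the sites. For a stabilizer vector $s$ on $[t]$ and a partition of $[t]$ into $k$ nonempty \emph{classes} of sizes $t_1,\ldots,t_k$, the \emph{amplitude polynomial} is
\[
A_s(z_1,\ldots,z_k)=\Bigl(s,\ \bigotimes_{\ell=1}^k\bigl(\ket0+z_\ell\ket1\bigr)^{\ot t_\ell}\Bigr)
=\sum_{j_1,\ldots,j_k}\Bigl(s,\ \bigotimes_{\ell=1}^kD_{t_\ell,j_\ell}\Bigr)z_1^{j_1}\cdots z_k^{j_k}\,,
\]
where the $\ell$th factor is placed on the $\ell$th class.
\end{Def}

By Lemma~\ref{lem:gadget}, Theorems~\ref{thm:main} and~\ref{thm:elementary} reduce to computing $A_s$. Consider the six Clifford circuits on one site
\[
G_1=I,\quad G_2=\gH\gZ\gH,\quad G_3=\gH,\quad G_4=\gZ\gH,\quad G_5=\gS\gH,\quad G_6=\gS^3\gH\,.
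\]
They take $\ket0$ to $(1,0)$, $(0,2)$, $(1,1)$, $(1,-1)$, $(1,\ii)$, and $(1,-\ii)$, which are six distinct points of the projective line.

\begin{Lem}[Hermite interpolation at the stabilizer rays; cf.~\cite{TZBW26}]
\label{lem:hermite}
Let $0\leq d_1,\ldots,d_6\leq m$ be integers with $\sum_a(d_a+1)>m$. Then the vectors
\begin{equation}
\label{eq:jets}
G_a^{\ot m}D_{m,j}\qquad(1\leq a\leq6,\ \ 0\leq j\leq d_a)
\end{equation}
span $\Sym_m$. Each Dicke vector can be expressed as a $\Q(\ii)$-linear combination of them in time polynomial in $m$. In particular, this holds for $d_1=\cdots=d_6=\lfloor m/6\rfloor$.
\end{Lem}
\begin{proof}
The vectors \eqref{eq:jets} lie in $\Sym_m$. Let $\varphi$ be a linear form on $\Sym_m$ that vanishes on them, and let $f(v)=\varphi(v^{\ot m})$ for $v\in\C^2$. Then $f$ is a binary form of degree $m$ with coefficients $\varphi(D_{m,j})$. We have
\begin{equation}
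\label{eq:taylor}
\bigl(G_a(\ket0+z\ket1)\bigr)^{\ot m}=\sum_{j=0}^mz^j\,G_a^{\ot m}D_{m,j}\,.
\end{equation}
Since $G_a$ is invertible, $f$ has a zero of multiplicity at least $d_a+1$ at $G_a\ket0$. So $f$ has more than $m$ zeros with multiplicity. Hence $f=0$ and $\varphi=0$, which proves that the vectors span.

If $G_a(\ket0+z\ket1)=(p(z),q(z))$, the left side of \eqref{eq:taylor} has Dicke coordinates $p(z)^{m-i}q(z)^i$ for $0\leq i\leq m$. Expanding in $z$ gives the Dicke coordinates of the vectors \eqref{eq:jets}. Gaussian elimination then gives the required combinations.
\end{proof}

\subsection{Cutting Dicke vectors into subcubes}
\label{sect:subcubes}

A \emph{piece of width $w$} is a zero-one-valued vector for which we are given a set of $w$ \emph{free} sites such that every string in its support is zero outside the free sites. The next lemma is the usual greedy covering argument (cf.~\cite{Lovasz75}).

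\begin{Lem}[Greedy covering]
\label{lem:greedy}
Let $0\leq j\leq w\leq m$ and $m\geq1$. In time $2^{O(m)}$ one can write $D_{m,j}$ as a sum of at most $(m+1)\binom mj\big/\binom wj$ pieces of width $w$.
\end{Lem}
\begin{proof}
A uniformly random $w$-subset of $[m]$ contains a given $j$-subset with probability $\theta=\binom wj\big/\binom mj$. Hence, for any family of $j$-subsets, some $w$-subset contains at least a fraction $\theta$ of its members. Such a subset can be found by exhaustive search.

Start with the family of all $j$-subsets. In each round find such a $w$-subset $W$, remove the members contained in $W$, and output the indicator vector of the removed members. This is a piece with free sites $W$. After $\lceil m/\theta\rceil\leq(m+1)/\theta$ rounds, at most $2^me^{-m}<1$ members remain. Every $j$-subset is removed exactly once, so the pieces sum to $D_{m,j}$.
\end{proof}

\begin{Exa}[A first saving]
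Charge $2^{3w/8}$ for a piece of width $w$, as Proposition~\ref{prop:three} allows in the limit when $\omega\leq9/4$. As a single piece, $D_{6,1}$ costs $2^{18/8}$. The decomposition $D_{6,1}=D_{3,1}\ot\ket{000}+\ket{000}\ot D_{3,1}$ costs only $2\cdot2^{9/8}=2^{17/8}$.
\end{Exa}

In general a piece of width $w$ will cost $(1+r)^w$ for a constant $r$. The following lemma selects the width. Its bound is multiplicative in $m$ and $j$, which lets us combine blocks with different densities.

\begin{Lem}[Choice of the width]
\label{lem:width}
Let $r>0$, $p=r/(1+r)$, and $0\leq j\leq m$. Put $w=\min\{m,\lfloor j/p\rfloor\}$. Then $j\leq w\leq m$, and for every $0<\rho\leq1$ we have
\[
\frac{\binom mj}{\binom wj}\,(1+r)^w\leq(m+1)\,(1+r\rho)^m\rho^{-j}\,.
\]
\end{Lem}
\begin{proof}
We have $w\geq j$ because $p<1$. Suppose first that $j\geq pm$. Then $w=m$ and the left side is $(1+r)^m$. By the weighted inequality of arithmetic and geometric means,
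\[
1+r\rho=(1+r)(1-p+p\rho)\geq(1+r)\rho^p\,.
\]
Therefore $(1+r\rho)^m\rho^{-j}\geq(1+r)^m\rho^{pm-j}\geq(1+r)^m$.

Suppose next that $j<pm$. Then $w=\lfloor j/p\rfloor$, and so $j<(w+1)p\leq j+p<j+1$. Thus $j=\lfloor(w+1)p\rfloor$ is a most likely value of the binomial distribution with parameters $w$ and $p$. It follows that
\[
\binom wj\frac{r^j}{(1+r)^w}=\binom wjp^j(1-p)^{w-j}\geq\frac1{w+1}\,.
\]
The left side of the claimed inequality is therefore at most $(m+1)\binom mjr^j$. Finally, the binomial theorem gives $\binom mj(r\rho)^j\leq(1+r\rho)^m$.
\end{proof}

\subsection{The simulation algorithm and the main result}
\label{sect:main-proof}

We first bound the cost of one coefficient of the amplitude polynomial in terms of its degree.

\begin{Prop}[Coefficients of low degree are cheap]
\label{prop:coefficient}
Fix $k\geq1$ and a rational number $r>2^{\omega/6}-1$. Given a stabilizer vector $s$ on $[t]$, a partition into $k$ classes, and integers $0\leq j_\ell\leq t_\ell$ with sum $j$, one can compute $(s,\bigotimes_\ell D_{t_\ell,j_\ell})$ in time
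\[
O^*\Bigl(2^{O(\sqrt t\log t)}\inf_{0<\rho\leq1}(1+r\rho)^t\rho^{-j}\Bigr)\,.
\]
\end{Prop}
\begin{proof}
Let $\tau=6\log_2(1+r)$, so that $\tau>\omega$, and let $b=\lceil\sqrt t\,\rceil$. Divide each class into nonempty \emph{blocks} of size at most $b$, using $B\leq\sqrt t+k$ blocks in total. Let $m_1,\ldots,m_B$ be their sizes. Sorting strings by their weight in each block, we write $\bigotimes_\ell D_{t_\ell,j_\ell}$ as a sum of at most $(b+1)^B$ vectors of the form
\begin{equation}
\label{eq:profile}
D_{m_1,i_1}\ot\cdots\ot D_{m_B,i_B}\qquad\text{with}\quad i_1+\cdots+i_B=j\,.
\end{equation}
We treat each vector \eqref{eq:profile} separately.

For the $q$th block, choose a width $w_q$ by Lemma~\ref{lem:width}. By Lemma~\ref{lem:greedy}, we write $D_{m_q,i_q}$ as a sum of $K_q$ pieces of width $w_q$ in time $2^{O(b)}$. The two lemmas give, for every $0<\rho\leq1$,
\begin{equation}
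\label{eq:block-cost}
K_q\,(1+r)^{w_q}\leq(b+1)^2\,(1+r\rho)^{m_q}\rho^{-i_q}\,.
\end{equation}
By distributivity, \eqref{eq:profile} is a sum of $K_1\cdots K_B$ tensor products with one piece from each block.

Consider one such product, and let $w=w_1+\cdots+w_B$. Fixing to zero all sites that are not free, both in the product and in $s$, does not change their pairing. By (S1), this turns $s$ into a stabilizer vector on $w$ sites. Distribute the blocks among three groups, always adding the next block to a group with the fewest free sites. Each group receives at most $w/3+b$ free sites. Tabulate the tensor product of the pieces in each group and apply Proposition~\ref{prop:three}. This computes the pairing in time
\[
O^*\bigl(2^{\tau(w/3+b)/2}\bigr)=O^*\bigl(2^{O(b)}(1+r)^w\bigr)\,.
\]

By \eqref{eq:block-cost}, the time for one vector \eqref{eq:profile} is therefore, up to a polynomial factor, at most
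\[
2^{O(b)}\prod_{q=1}^BK_q(1+r)^{w_q}\leq2^{O(b)}(b+1)^{2B}(1+r\rho)^t\rho^{-j}\,.
\]
The claim follows because $2^{O(b)}(b+1)^{3B}=2^{O(\sqrt t\log t)}$.
\end{proof}

By Lemma~\ref{lem:gadget}, the next statement implies Theorem~\ref{thm:main}.

\begin{Thm}[Main; Computing the amplitude polynomial]
\label{thm:main-text}
Fix $k\geq1$ and $\epsilon>0$. The amplitude polynomial of a stabilizer vector on $t$ sites with $k$ classes can be computed in deterministic time $O^*(2^{(\kappa(\omega)+\epsilon)t})$.
\end{Thm}
\begin{proof}
Apply Lemma~\ref{lem:hermite} to each class, with all six orders equal to $\lfloor t_\ell/6\rfloor$. In polynomial time, this expresses every coefficient of $A_s$ as a linear combination of at most $(t+6)^k$ numbers
\[
\Bigl(s,\ \bigotimes_{\ell=1}^kG_{a_\ell}^{\ot t_\ell}D_{t_\ell,j_\ell}\Bigr)
=\Bigl(s',\ \bigotimes_{\ell=1}^kD_{t_\ell,j_\ell}\Bigr)\,,
\qquad
s'=\Bigl(\bigotimes_{\ell=1}^k(G_{a_\ell}^\top)^{\ot t_\ell}\Bigr)s\,.
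\]
Here $s'$ is a stabilizer vector and $j_1+\cdots+j_k\leq t/6$.

Take a rational $r>2^{\omega/6}-1$. Since $\omega\geq2$, we have $r>2^{1/3}-1>1/5$, and so $\rho=1/(5r)$ is less than one. By Proposition~\ref{prop:coefficient}, each of the numbers above can be computed in time
\[
O^*\bigl(2^{o(t)}\,(6/5)^t\,(5r)^{t/6}\bigr)\,.
\]
In view of \eqref{eq:kappa}, it remains to take $r$ close enough to $2^{\omega/6}-1$.
\end{proof}

For the numerical value, note that $5(2^{3/8}-1)=1.484197\ldots$, and hence
\[
\kappa(9/4)=0.263034\ldots+0.094947\ldots<0.358\,.
\]

\begin{Cor}[Sampling and marginal probabilities]
\label{cor:sampling}
For a Clifford+$T$ circuit with $t$ copies of the $T$ gate, one can sample from the output distribution in expected time $O^*(2^{0.358t})$. One can also estimate any marginal probability within relative error $\eta$, with success probability at least $2/3$, in time $O^*(\eta^{-2}2^{0.358t})$.
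\end{Cor}
\begin{proof}
The gate-by-gate algorithm of Bravyi, Gosset, and Liu~\cite{BGL22} samples the output of a circuit of one- and two-qubit gates from at most four amplitudes of each prefix of the circuit. Theorem~\ref{thm:main} computes these amplitudes exactly.

A marginal probability is $\|\Phi\|^2$, where $\Phi$ is obtained by fixing some qubits of the output state. Suppose that $n'$ qubits remain, and let $\theta$ be a uniformly random normalized stabilizer state on them. By Bravyi and Gosset~\cite{BG16}, the random variable $2^{n'}|\langle\theta|\Phi\rangle|^2$ has mean $\|\Phi\|^2$ and variance at most $\|\Phi\|^4$. Each number $\langle\theta|\Phi\rangle$ is an amplitude of the given circuit followed by Clifford gates. By Chebyshev's inequality, $O(\eta^{-2})$ samples suffice.
\end{proof}

\subsection{An algorithm without fast matrix multiplication}
\label{sect:elementary}

We now replace Proposition~\ref{prop:three} by Proposition~\ref{prop:two}. On about half of the sites we list the sparse strings, and on the other sites we cover them by subcubes. By Lemma~\ref{lem:gadget}, the next statement implies Theorem~\ref{thm:elementary}.

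\begin{Thm}[The amplitude polynomial by table lookup]
Fix $k\geq1$. The amplitude polynomial of a stabilizer vector on $t$ sites with $k$ classes can be computed in deterministic time $O^*(2^{0.384t})$ without fast matrix multiplication.
\end{Thm}
\begin{proof}
Let $b=6\lceil\sqrt t\,\rceil$. Replacing $s$ by $s\ot\ket0$ and adding the new site to any class does not change $A_s$. After adding $O(\sqrt t)$ sites, we may thus assume that every class is a union of blocks of size exactly $b$. There are $B=O(\sqrt t)$ blocks, and $bB=t+o(t)$.

Expand each coefficient of $A_s$ according to the weights in the blocks, as in \eqref{eq:profile}. Then apply Lemma~\ref{lem:hermite} to each block, with all orders equal to $b/6$. In time $2^{o(t)}$, this reduces our task to $2^{o(t)}$ pairings
\[
(s',\ D_{b,i_1}\ot\cdots\ot D_{b,i_B})\,,
\]
where $s'$ is a stabilizer vector and all $i_q\leq b/6$.

Let $\gamma=0.506$, and let $\phi_1$ be the product of the first $\lfloor\gamma B\rfloor$ factors. It has at most $2^{h(1/6)\gamma bB}$ nonzero entries, which we list. Apply Lemma~\ref{lem:greedy} with $w=2b/3$ to each remaining factor. The ratio $\binom bi\big/\binom wi$ is nondecreasing in $i$. Hence the number of pieces for one block is at most
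\[
(b+1)\binom{b}{b/6}\Big/\binom{2b/3}{b/6}\leq(b+1)^2\,2^{\xi b}\,,
\qquad \xi=h(\tfrac16)-\tfrac23h(\tfrac14)\,.
\]
For each choice of one piece from every remaining block, fix to zero the sites of these blocks that are not free. Let $\phi_2$ be the product of the chosen pieces on the free sites, and apply Proposition~\ref{prop:two}. The total time is $O^*(2^{ct+o(t)})$ with
\[
c=(1-\gamma)\,\xi+\max\bigl\{\gamma\,h(\tfrac16),\ \tfrac23(1-\gamma)\bigr\}\,.
\]
We have $h(1/6)<0.6501$ and $\xi<0.1092$. Therefore $c<0.0540+0.3294<0.384$.
\end{proof}

\section{Weight distributions of binary linear codes}
\label{sect:codes}

The indicator vector of a coset of a binary linear code is a stabilizer vector. Its amplitude polynomial, with a single class, is the generating function of the weight distribution. In this section we improve on Theorem~\ref{thm:main-text} for these vectors. The reason for the gain is that four of the six interpolation points admit a cheaper algorithm.

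\subsection{Signed cosets}

A \emph{signed coset} is a vector on $[n]$ of the form
\[
s(x)=\lambda\,(-1)^{c\cdot x}\,\iv{x\in x_0+C}\,,
\]
where $\lambda\in\Q$, $c,x_0\in\F_2^n$, and $C\subseteq\F_2^n$ is a linear code. The operators $\gX^{\ot n}$ and $\gZ^{\ot n}$ clearly take signed cosets to signed cosets. So does $\gH^{\ot n}$, because
\[
(\gH^{\ot n}s)(y)=\lambda\,|C|\,(-1)^{(c+y)\cdot x_0}\,\iv{y\in c+C^\perp}\,.
\]
Consequently, for $a=1,2,3,4$, the vector $(G_a^\top)^{\ot n}s$ is a signed coset that can be computed in polynomial time.

\begin{Lem}[Meeting in the middle]
\label{lem:mitm}
For a signed coset $s$, the number $(s,D_{n,j})$ can be computed in time $O^*\bigl(2^{o(n)}\binom nj^{1/2}\bigr)$.
\end{Lem}
\begin{proof}
Write $x_0+C=\{x:Px=u\}$ with a parity-check matrix $P$. Divide $[n]$ into $O(\sqrt n)$ blocks of size at most $b=\lceil\sqrt n\,\rceil$. We treat separately each of the $2^{o(n)}$ ways to prescribe weights in the blocks with sum $j$.

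The strings with the prescribed weights form a Cartesian product of some size $M\leq\binom nj$, in which each factor has size at most $2^b$. Take the shortest initial segment of factors whose product has size at least $\sqrt M$. This presents the strings as the sums $x'+x''$ with $x'\in X'$ and $x''\in X''$, where the sets $X'$ and $X''$ are supported on complementary sets of sites and have size at most $2^b\sqrt M$.

By sorting $X'$ according to $Px'$, list the nonzero values of
\[
F'(v)=\sum_{x'\in X':\,Px'=v}(-1)^{c\cdot x'}\,.
\]
Define and list $F''$ in the same way from $X''$. The prescribed weights contribute $\lambda\sum_vF'(v)F''(u+v)$ to $(s,D_{n,j})$. We compute this sum from the sorted lists in time $O^*(2^b\sqrt M)$.
\end{proof}

\subsection{Interpolation with unequal orders}

We take more derivatives at the four real rays and fewer at the other two.

\begin{proof}[Proof of Theorem~\ref{thm:codes}]
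Let $s$ be the indicator vector of the given coset. Put $\alpha=0.1795$ and $\beta=0.141$, so that $4\alpha+2\beta=1$. The orders
\[
d_1=d_2=d_3=d_4=\lfloor\alpha n\rfloor\,,\qquad d_5=d_6=\lfloor\beta n\rfloor
\]
satisfy $\sum_a(d_a+1)>n$. By Lemma~\ref{lem:hermite}, the weight distribution can be recovered in polynomial time from the numbers $((G_a^\top)^{\ot n}s,\ D_{n,j})$ with $j\leq d_a$.

For $a\leq4$, the first argument is a signed coset. Lemma~\ref{lem:mitm} computes the number in time $2^{h(\alpha)n/2+o(n)}$, and
\[
\tfrac12h(\alpha)=0.33949\ldots<0.34\,.
\]

For $a=5,6$, we apply Proposition~\ref{prop:coefficient} with $k=1$ and $r=0.2969$. This is allowed because $2^{\omega/6}-1\leq2^{3/8}-1<r$. Take $\rho=\beta/((1-\beta)r)$, which is less than one. For $j\leq\beta n$ we have
\[
(1+r\rho)^n\rho^{-j}\leq(1-\beta)^{-n}\Bigl(\frac{(1-\beta)r}{\beta}\Bigr)^{\beta n}=2^{(h(\beta)+\beta\log_2r)n}\,,
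\]
and
\[
h(\beta)+\beta\log_2r=0.58685\ldots-0.24702\ldots<0.34\,.
\]
There are $O(n)$ numbers to compute, so the total time is $O(2^{0.34n})$.
\end{proof}

\end{document}
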